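\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fin}{\bar{\mathfrak{g}}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\nh}{\hat{\mathfrak{n}}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
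\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\vac}{\mathbf{1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sy}{sy}
\DeclareMathOperator{\mult}{mult}

\begin{document}
\title{The affine Brylinski filtration at arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Affine Lie algebras, Brylinski filtration, vertex algebras, $\mathscr{W}$-algebras}

\begin{abstract}
Govindarajan, Sharma and Viswanath used $\W$-algebras to construct a Poincar\'e--Birkhoff--Witt type basis, compatible with the Brylinski filtration, for the dominant weight spaces of the basic representation of a simply-laced affine Lie algebra. We obtain such a basis for every weight space, dominant or not, of every integrable highest weight module of positive level, in every affine type. It consists of ordered monomials in the modes of Casimir fields applied to a set of generating vectors. We count these vectors in general, and construct them for the untwisted vacuum modules of all levels and for the level one modules of simply-laced, twisted and $B$ type.
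\end{abstract}
\maketitle

\section{Introduction}

The weight spaces of a finite-dimensional representation of a simple Lie algebra are filtered by the kernels of the powers of a principal nilpotent element. For a dominant weight, the Poincar\'e polynomial of this filtration is Lusztig's $t$-analog of weight multiplicity \cite{Bry,Bro}. Joseph, Letzter and Zelikson \cite{JLZ} determined it for all weights.

An affine version was proposed by Braverman and Finkelberg \cite{BF}. Slofstra \cite{Sl} proved a corrected form of it for dominant weights, with the filtration defined by the principal Heisenberg subalgebra. His proof is modelled on work of Fishel, Grojnowski and Teleman \cite{FGT}, who studied a similar filtration on the vectors invariant under the finite-dimensional Lie algebra.

These results give the dimensions of the subspaces of the filtration. Govindarajan, Sharma and Viswanath described the subspaces themselves for the dominant weight spaces of the basic representation, first in type $A$ \cite{GSV1} and then in types $A,D,E$ \cite[Theorem 2.2]{GSV2}. They showed that the sum of these weight spaces is an irreducible Verma module of a $\W$-algebra, whose PBW basis is compatible with the filtration. To our knowledge this is the most general result of its kind. It requires the algebra to be simply-laced and untwisted, the level to be one, and the weight to be dominant.

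In this article we remove all three restrictions (Theorem~\ref{thm:main}). In general the highest weight vector has to be replaced by a set of generating vectors, whose degrees and weights we determine. Two consequences are an affine analog of the result of \cite{JLZ}, and a factorization of every $t$-string function into a universal infinite product and a series with nonnegative coefficients. We construct the generating vectors for the extremal strings of all untwisted vacuum modules (Theorem~\ref{thm:vac}), and in closed form for all level one modules outside types $C_\ell^{(1)},F_4^{(1)},G_2^{(1)}$ (Theorem~\ref{thm:one}). In the remaining cases we characterize them by their leading terms, but do not have a formula for them.

We use no representation theory of $\W$-algebras. Following \cite{Sl}, we view the associated graded space as a space of equivariant polynomial maps on the positive nilpotent subalgebra. The negative modes of suitable Casimir fields act there as multiplication by the Fourier coefficients of the invariant polynomials. We show that these coefficients form a regular sequence, and deduce from Slofstra's vanishing theorem that they act freely. In untwisted types, the regularity also follows from a flatness theorem of Bouthier, Kazhdan and Varshavsky \cite{BKV}.

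Section~\ref{sec:notn} fixes notation and states the results. Section~\ref{sec:gr} describes the associated graded space of an arbitrary weight space, and Section~\ref{sec:reg} proves the freeness. Section~\ref{sec:W} constructs the Casimir fields. Section~\ref{sec:modes} computes the action of their modes and finishes the proofs.

\section{Preliminaries and main results}\label{sec:notn}

\subsection{}
Let $\g=\n^-\oplus\h\oplus\n^+$ be the affine Lie algebra of type $X_N^{(r)}$, with Chevalley generators $e_i,f_i$ and simple roots $\alpha_i$ $(0\le i\le\ell)$, null root $\delta$ and Coxeter number $h=\hgt\delta$. Let $\fin$ be the simple Lie algebra of type $X_N$ and put $m=rh$. We use the principal realization \cite[Chapters 8 and 14]{Kac}:
\[
\g=\bigoplus_{p\in\frac1m\Z}\fin_p\,u^p\oplus\C K\oplus\C D,\qquad D=u\frac{d}{du}.
\]
Here $\fin_p$ is the $e^{2\pi ip}$-eigenspace of an automorphism $\sigma$ of $\fin$ of order $m$. We have $\dim\fin_0=\ell$, $\delta(D)=1/r$, and $\n^+$ is the sum of the terms with $p>0$. Further, $e=\sum_ie_i$ equals $Eu^{1/m}$ for a regular semisimple $E\in\fin$. Let $\fa$ be the centralizer of $E$ in $\fin$. The positive part of the principal Heisenberg subalgebra is the abelian Lie algebra
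\[
\s^+=\bigoplus_{p>0}(\fa\cap\fin_p)\,u^p .
\]

\subsection{}
Let $L=L(\Lambda)$ be an integrable highest weight module of level $k\ge1$; we may assume that $\Lambda(D)$ is real. Its Brylinski filtration is
\[
F^dL=\{v\in L:\ s^{d+1}v=0\text{ for all }s\in\s^+\}.
\]
Subspaces of $L$ carry the induced filtration. For $v\neq0$, let $\deg v$ be the least $d$ with $v\in F^dL$. The module $L$ is the direct sum of its \emph{strings}
\[
Z^\mu=\bigoplus_{n\ge0}Z^\mu_n,\qquad Z^\mu_n=L_{\mu-n\delta},
\]
where $\mu$ runs over the maximal weights, those for which $\mu+\delta$ is not a weight. We write $\mu^+$ for the dominant Weyl conjugate of a weight $\mu$. An \emph{extremal vector} is a nonzero vector whose weight is conjugate to $\Lambda$.

If $\mu$ is a dominant weight of $L$, then by \cite[Theorem 2.2]{Sl}
\begin{equation}\label{eq:slof}
\sum_d\dim(\gr^dL_\mu)\,t^d=m^\Lambda_\mu(t),
\end{equation}
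where $m^\Lambda_\mu(t)$ is Lusztig's $t$-analog of weight multiplicity.

\subsection{}
Choose homogeneous generators $P_1,\dots,P_N$ of $\C[\fin]^{\fin}$, of degrees $d_1\le\dots\le d_N$, with $P_i\circ\sigma=e^{2\pi i\epsilon_i}P_i$ and $\epsilon_i\in\frac1r\Z/\Z$. The eigenvalues that occur here are those of the diagram automorphism on a Cartan subalgebra (see \cite[\S6]{Sp}). So by \cite[Corollary 8.3]{Kac},
\begin{equation}\label{eq:eps}
\#\{i:\epsilon_i\equiv n/r\}=\mult(n\delta)\quad(n\ge1);\qquad\text{in particular }\#\{i:\epsilon_i\equiv0\}=\ell .
\end{equation}
We order the following set lexicographically:
\[
I=\{(i,n):\ 1\le i\le N,\ n\in\epsilon_i+\Z,\ n>0\}.
\]
If $\g$ is untwisted, then $I=\{1,\dots,\ell\}\times\Z_{>0}$.

\subsection{}
Let $V$ be the simple affine vertex algebra of $\fin$ at level $k$, with vacuum $\vac$ and translation operator $T$. We consider the vertex subalgebra
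\[
\W=\bigcap_{y\in\fin}\ker_Vy_{(0)}=\bigoplus_{n\geq 0}\W_n,
\]
graded by conformal weight. For $\fin$ simply-laced and $k=1$, this is the $\W$-algebra of \cite{GSV2}. We filter it using the homogeneous Heisenberg subalgebra:
\[
F^d\W=\{a\in\W:\ s^{d+1}a=0\text{ for all }s\in u\,\fa[u]\}.
\]
Any other Cartan subalgebra in place of $\fa$ gives the same filtration.

\begin{prop}\label{prop:omega}
There are vectors $\omega^i\in\W_{d_i}$ $(1\le i\le N)$ such that $\sigma\omega^i=e^{-2\pi i\epsilon_i}\omega^i$ and
\begin{equation}\label{eq:omega}
(y_{(1)})^{d_i}\,\omega^i=d_i!\,P_i(y)\,\vac\qquad\text{for all }y\in\fin .
\end{equation}
\end{prop}

We fix any such vectors, and call their fields the Casimir fields.

\subsection{}
The module $L$ is a $\sigma$-twisted $V$-module, on which the modes of $y\in\fin_p$ are the operators $yu^{p+j}$, $j\in\Z$ \cite{Li}. For $a\in V$ of conformal weight $\Delta_a$ we write
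\[
Y_L(a,z)=\sum_na_n\,z^{-n-\Delta_a},
\]
and we extend $a\mapsto a_n$ linearly. If $a\in\W$, then $a_n$ commutes with $\fin_0$ and $[D,a_n]=na_n$. Thus $a_{-n}$ maps $Z^\mu_j$ to $Z^\mu_{j+rn}$. We can now state our main theorem.

\begin{theorem}\label{thm:main}
Let $\g$ be any affine Lie algebra, $L(\Lambda)$ an integrable highest weight module of positive level, and $\mu$ any maximal weight of $L(\Lambda)$. There is a set $\cB$ of vectors $b\in Z^\mu_{n(b)}$ with the following property. For all $d$ and $n$, the vectors
\begin{equation}\label{eq:basis}
\omega^{p_1}_{-n_1}\,\omega^{p_2}_{-n_2}\cdots\omega^{p_j}_{-n_j}\,b,\qquad j\ge0,\quad(p_1,n_1)\ge\dots\ge(p_j,n_j)\text{ in }I,\quad b\in\cB,
\end{equation}
that satisfy $\deg b+\sum_id_{p_i}\le d$ and $n(b)+r\sum_in_i=n$ form a basis of $F^dZ^\mu_n$. For every such set,
\begin{equation}\label{eq:count}
\sum_{b\in\cB}t^{\deg b}q^{n(b)}=t^{\hgt(\mu^+-\mu)}\prod_{(i,n)\in I}(1-t^{d_i}q^{rn})\ \sum_{n\ge0}m^\Lambda_{\mu^+-n\delta}(t)\,q^n .
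\end{equation}
In particular, the right hand side has nonnegative coefficients.
\end{theorem}

We call such a set $\cB$ a \emph{generating system} of $Z^\mu$.

\subsection{}
The next two theorems exhibit generating systems. For $d\ge1$, choose a set $\mathcal A_d\subset F^d\W$ of vectors of definite conformal weight that projects to a basis of
\begin{equation}\label{eq:quot}
F^d\W\Big/\Big(F^{d-1}\W+TF^d\W+\sum_{i}\sum_{n\ge1}\omega^i_{(-n)}F^{d-d_i}\W\Big).
\end{equation}
We will see in \S\ref{sec:pfvac} that the subspace in parentheses lies in $F^d\W$.

\begin{theorem}\label{thm:vac}
Let $\g$ be untwisted and $\Lambda=k\Lambda_0$, $k\ge1$. Let $v$ be an extremal vector of weight $\mu$, and put $c=\hgt(\Lambda-\mu)$.
\begin{enumerate}
\item[(a)] $F^{c+d}Z^\mu_n=\{a_{-n}v:\ a\in F^d\W\}$ for all $d,n\ge0$.
\item[(b)] A generating system of $Z^\mu$ is formed by $v$, which has degree $c$, and the vectors
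\[
a_{-n}v\qquad(d\ge1,\ a\in\mathcal A_d,\ n\ge\Delta_a-d),
\]
which have degree $c+d$.
\end{enumerate}
\end{theorem}

In type $B_\ell^{(1)}$ at level one, $V$ is the even part of the vertex superalgebra of $2\ell+1$ free fermions. The product $\Psi$ of all the fermions is an odd $\fin$-invariant vector of conformal weight $\ell+\frac12$. Let $M$ be one of the two fermionic Fock spaces
\[
L(\Lambda_0)\oplus L(\Lambda_1)\quad(\text{put }\kappa=\tfrac12),\qquad L(\Lambda_\ell)\quad(\text{put }\kappa=0).
\]
Labelling the fermion modes by the principal gradation extends the twisted action of $V$ on $M$ to the superalgebra. This gives operators $\Psi_n$ for $n\in\kappa+\Z$.

\begin{theorem}\label{thm:one}
Let $k=1$.
\begin{enumerate}
\item[(a)] If $\g$ is simply-laced or twisted, then every string $Z^\mu$ of $L(\Lambda)$ contains an extremal vector $v$. It has degree $\hgt(\Lambda-\mu)$, and $\{v\}$ is a generating system.
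\item[(b)] Let $\g$ be of type $B_\ell^{(1)}$, and let $v$ be an extremal vector of a summand of $M$. The vectors
\[
\Psi_{-n_1}\cdots\Psi_{-n_j}v\qquad(j\ge0,\quad n_1>\dots>n_j>0,\quad n_i\in\kappa+\Z)
\]
have degree $j\ell+\deg v$. If $\kappa=0$, they form a generating system of a string. If $\kappa=\frac12$, those with $j$ even and those with $j$ odd form generating systems of two strings, one in each summand. Every string of $M$ arises in this way.
\end{enumerate}
\end{theorem}

The case of (a) with $\g$ untwisted and $\mu=\Lambda=\Lambda_0$ is the main theorem of \cite{GSV2} (see Remark~\ref{rem:gsv}). Through \eqref{eq:count}, part (a) also reproves the product formulas for the basic $t$-string function, which were derived in \cite{Vi,SV} from constant term identities. Part (b) gives, for example,
\[
\sum_{n\ge0}m^{\Lambda_\ell}_{\Lambda_\ell-n\delta}(t)\,q^n=\prod_{n\ge1}\frac{1+t^\ell q^n}{(1-t^2q^n)(1-t^4q^n)\cdots(1-t^{2\ell}q^n)}\qquad\text{in type }B_\ell^{(1)}.
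\]

\subsection{}
Theorem~\ref{thm:main} rests on the following description of the associated graded space.

\begin{theorem}\label{thm:free}
Let $\g$, $\Lambda$ and $\mu$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(a)] For every weight $\nu$ of $L$ we have $\sum_d\dim(\gr^dL_\nu)\,t^d=t^{\hgt(\nu^+-\nu)}\,m^\Lambda_{\nu^+}(t)$.
\item[(b)] For $(i,n)\in I$, the operator $\omega^i_{-n}$ maps $F^dZ^\mu$ to $F^{d+d_i}Z^\mu$. The induced operators on $\gr Z^\mu$ commute, and make it a free module over the polynomial ring in variables indexed by $I$.
\end{enumerate}
\end{theorem}

To deduce Theorem~\ref{thm:main}, take a bihomogeneous basis of the free module in (b) and lift it to a set $\cB$ of weight vectors. The vectors \eqref{eq:basis} then lift a bihomogeneous $\C$-basis of $\gr Z^\mu$, which is the first assertion. Comparing Hilbert series with (a) gives \eqref{eq:count}. We prove Theorem~\ref{thm:free}(a) in Section~\ref{sec:gr} and Proposition~\ref{prop:omega} in Section~\ref{sec:W}. Theorems~\ref{thm:free}(b), \ref{thm:vac} and \ref{thm:one} are proved in Section~\ref{sec:modes}.

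\section{Structure of the associated graded space}\label{sec:gr}

\subsection{Slofstra's vanishing theorem}
Let $\nh=\prod_{p>0}\fin_pu^p$ and let $\cU=\exp\nh$ be the corresponding pro-unipotent group. Let $\nh^*$ be the continuous dual of $\nh$, and let $S=\bigoplus_dS^d\nh^*$ be the ring of polynomial functions on $\nh$. For $\mu\in\h^*$, let
\[
C_\mu^\bullet=\big(\textstyle\bigwedge^\bullet\nh^*\otimes L\otimes S\big)_\mu
\]
be the weight $\mu$ part of the cochain complex of $\nh$ with coefficients in $L\otimes S$. The space $\cM_\mu=H^0(C_\mu)$ consists of the $\cU$-equivariant polynomial maps $\nh\to L$ of weight $\mu$. It is graded by polynomial degree.

\begin{theorem}[{\cite[Theorem 2.3]{Sl}}]\label{thm:van}
If $\mu$ is dominant, then $H^j(C_\mu)=0$ for all $j>0$.
\end{theorem}

This is stated in \cite{Sl} for the dominant weights of $L$. Since $k>0$, every dominant $\mu\le\Lambda$ is a weight of $L$ \cite[Proposition 12.5]{Kac}, and for $\mu\not\le\Lambda$ the complex is zero.

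\subsection{Symbols}
This subsection follows \cite[\S3]{Sl}, except that we allow the grading element to vary. Call $H\in\h$ \emph{regular} if $\alpha(H)\ne0$ for every root $\alpha$. In that case $g\mapsto H-\Ad(g)H$ is an isomorphism $\cU\to\nh$, because it is triangular with respect to the principal gradation. For $v\in L_\mu$, define $\Phi^H_v\in(L\otimes S)_\mu$ by
\[
\Phi^H_v\big(H-\Ad(g)H\big)=gv\qquad(g\in\cU).
\]
The map $v\mapsto\Phi_v^H$ identifies $L_\mu$ with the space of polynomial maps of weight $\mu$ that are equivariant for the affine action $g*x=\Ad(g)x+H-\Ad(g)H$. Its inverse is evaluation at $0$. For $v\ne0$, the top homogeneous component $\sy^H(v)$ of $\Phi^H_v$ is equivariant for the linear action, so it lies in $\cM_\mu$. Let $\cM^H_\mu\subset\cM_\mu$ be the span of these \emph{symbols}.

\begin{lemma}\label{lem:onto}
If $\mu$ is dominant, then $\cM^H_\mu=\cM_\mu$ for every regular $H$.
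\end{lemma}

\begin{proof}
The affine action preserves the space $S^{\le d}$ of polynomials of degree at most $d$, and induces the linear action on $S^{\le d}/S^{\le d-1}$. By Theorem~\ref{thm:van} and induction on $d$, we have $H^1(\nh;L\otimes S^{\le d})_\mu=0$ for all $d$. So every invariant of weight $\mu$ in $L\otimes S^{\le d}/S^{\le d-1}$ lifts to an invariant in $L\otimes S^{\le d}$.
\end{proof}

For $H=D$ we drop the superscript from $\Phi_v^H$ and $\sy^H$.

\begin{lemma}\label{lem:heis}
Let $\mu$ be any weight. An element of $\cM_\mu$ is determined by its restriction to $\s^+$. If $v\in L_\mu$ has $\deg v=d$, then $\sy(v)$ has degree $d$, and
\begin{equation}\label{eq:sy}
\sy(v)([D,s])=s^dv/d!\qquad(s\in\s^+).
\end{equation}
Thus taking symbols identifies $\gr L_\mu$ with $\cM^D_\mu$.
\end{lemma}

\begin{proof}
Since $\ad E$ is semisimple, $\n^+=\s^++[\h+\n^+,e]$. So the translates of $\s^+$ under the Borel group are dense in every finite-dimensional graded quotient of $\nh$. The zero set of an element of $\cM_\mu$ is stable under this group, and the first assertion follows.

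As $\s^+$ is abelian and stable under $\ad D$, we have $D-\Ad(\exp s)D=[D,s]$. Hence $\Phi_v([D,s])=\sum_js^jv/j!$. Now $\ad D$ is bijective on $\s^+$, and the top component of $\Phi_v$ does not vanish identically there. This gives the remaining assertions.
\end{proof}

\subsection{Non-dominant weights}
Let $x_i\in S$ be the coefficient of $e_i$ in $x\in\nh$. For $\beta=\sum c_i\alpha_i$, put $x^\beta=\prod x_i^{c_i}$.

\begin{prop}\label{prop:nondom}
For every weight $\mu$ of $L$ and every regular $H$, we have $\cM^H_\mu=x^{\mu^+-\mu}\cM_{\mu^+}$.
\end{prop}

\begin{proof}
Let $w_i$ be a simple reflection. We work in the corresponding minimal parabolic group, which acts on $L$ and on $\C f_i\oplus\h\oplus\nh$ \cite[Chapter 6]{Ku}. Let $\dot w_i$ be the image of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\in SL_2$ in this group. Let $0\ne v\in L_\mu$, $n=\mu(\alpha_i^\vee)$ and $H'=w_iH$. We claim that
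\begin{equation}\label{eq:refl}
\sy^{H'}(\dot w_iv)=\big(x_i/\alpha_i(H')\big)^n\sy^H(v).
\end{equation}

Let $x=H'-\Ad(g)H'$ with $g\in\cU$ and $x_i\ne0$. Then $g=\exp(ce_i)g_1$, where $c=x_i/\alpha_i(H')$ and $g_1$ lies in the pro-unipotent radical of the parabolic group. In $SL_2$ we have
\[
\exp(ce_i)\,\dot w_i=\exp(f_i/c)\exp(-ce_i)\,c^{\alpha_i^\vee}.
\]
Therefore $g\dot w_i=\exp(f_i/c)\,g_2\,c^{\alpha_i^\vee}$ with $g_2\in\cU$. Applying both sides to $v$ and to $H$, we get
\[
\Phi^{H'}_{\dot w_iv}(x)=c^n\exp(f_i/c)\,\Phi^H_v(x'),\qquad x'=H-\exp(-\ad f_i/c)(H'-x).
\]
Replace $x$ by $\tau x$ and let $\tau\to\infty$. Then $c$ becomes $\tau c$, the operator $\exp(f_i/\tau c)$ tends to the identity, and $x'=\tau x+O(1)$ in each coordinate. The leading terms in $\tau$ give \eqref{eq:refl}.

Since $\mu-w_i\mu=n\alpha_i$, repeated use of \eqref{eq:refl} shows that $\cM^{wH}_{w\mu}=x^{\mu-w\mu}\cM^H_\mu$ for all $w$ in the Weyl group. If $\mu=w\mu^+$, this gives $\cM^H_\mu=x^{\mu^+-\mu}\cM^{w^{-1}H}_{\mu^+}$. Now apply Lemma~\ref{lem:onto} to the regular element $w^{-1}H$.
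\end{proof}

Theorem~\ref{thm:free}(a) follows from Proposition~\ref{prop:nondom} with $H=D$, Lemma~\ref{lem:heis} and \eqref{eq:slof}.

\section{Invariant polynomials and freeness}\label{sec:reg}

\subsection{A regular sequence}
For $x=x(u)\in\nh$, write
\[
P_i(x(u))=\sum_{n:\ (i,n)\in I}P_{i,n}(x)\,u^n .
\]
The polynomial $P_{i,n}\in S$ is $\cU$-invariant, of degree $d_i$ and weight $-rn\delta$.

\begin{prop}\label{prop:reg}
The $P_{i,n}$, $(i,n)\in I$, form a regular sequence in $S$.
\end{prop}

For $r=1$ this follows from \cite[Theorem 3.4.7]{BKV}, which is also proved by a global method. We give a proof for all $r$, in the spirit of the dimension estimates for global nilpotent cones in \cite{Gi,CL}.

\begin{proof}
For an integer $J\ge1$, let $\n_J=\bigoplus_{0<p<J}\fin_pu^p$. This space has dimension $J\dim\fin-\ell$. The variety of those $x\in\n_J$ that are nilpotent in $\fin\otimes\C(u^{1/m})$ is cut out by the $P_{i,n}$ with $n<d_iJ$. By \eqref{eq:eps} there are $J\sum d_i-\ell$ of these equations, and $\sum d_i=(\dim\fin+N)/2$. We will show that every irreducible component $X$ of this variety satisfies
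\begin{equation}\label{eq:dim}
\dim X\le J(\dim\fin-N)/2 .
\end{equation}
The equations then form a homogeneous regular sequence in $\C[\n_J]$, and so does every subset of them, in any order. The $P_{i,n}$ with $n<J$ involve only the coordinates of $\n_J$, so they form a regular sequence in $S$. As $J$ is arbitrary, the proposition follows.

\smallskip
\emph{Step 1: bundles on the projective line.} Let $\KK$ be the function field of $X$, let $\zeta=u^{1/m}$, and let $x\in\fG=\fin\otimes\KK(\zeta)$ be the generic point of $X$. We may assume that $x\ne0$. Complete $x$ to an $\mathfrak{sl}_2$-triple with semisimple element $\eta$, and let $\fG^j$ be the sum of the eigenspaces of $\ad\eta$ with eigenvalues at least $j$. We recall the standard properties of this filtration. Each $\fG^j$ is a sum of intersections of kernels and images of powers of $\ad x$, and its orthogonal complement is $\fG^{1-j}$. The subalgebra $\fG^0$ is parabolic and contains $\ker\ad x$. We have $[x,\fG^0]=\fG^2$, and $\ad x$ induces an isomorphism $\fG^{-1}/\fG^0\to\fG^1/\fG^2$.

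Let $\Gamma=\Z/m\Z$ act on $\fin$ by $\sigma$ and on $\mathbb P^1_\KK$ by rotating the coordinate $\zeta$, in such a way that $x$ is invariant. Let $\cG=\fin\otimes\mathcal O_{\mathbb P^1}$, and let $\cG^j$ be the subbundle with generic fibre $\fG^j$. These bundles are $\Gamma$-equivariant. For an equivariant bundle $\cE$, put
\[
\chi(\cE)=\dim H^0(\cE)^\Gamma-\dim H^1(\cE)^\Gamma,\qquad\cE^\sharp=\cE\big(-[0]+(mJ-1)[\infty]\big).
\]
The invariant form $d\zeta/\zeta$ identifies the canonical bundle with $\mathcal O(-[0]-[\infty])$, and twisting by $m[\infty]$ adds $\rk\cE$ to $\chi$. So Serre duality gives
\begin{equation}\label{eq:RR}
\chi(\cE^\sharp)=J\rk\cE-\chi(\cE^*).
\end{equation}
Note that $x\in\n_J\otimes\KK=H^0(\cG^\sharp)^\Gamma$. Define the bundle
\[
\cT=\big\{(\xi,y)\in\cG/\cG^0\oplus\cG^\sharp:\ y\equiv[\xi,x]\bmod(\cG^2)^\sharp\big\}.
\]
It is an extension of $\cG/\cG^0$ by $(\cG^2)^\sharp$.

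\smallskip
\emph{Step 2: $\dim X\le\dim H^0(\cT)^\Gamma$.} Let $\theta$ be a $\C$-derivation of $\KK$. Extend it to $\fG$ so that it kills $\fin$ and $\zeta$. Applying $\theta$ to $[\eta,x]=2x$ gives $(2-\ad\eta)\theta x\in[\fG,x]$. The eigenvalues of $\ad\eta$ on $\fG/[\fG,x]$ are nonpositive, so $\theta x=[\xi,x]$ for some $\xi\in\fG$. The class of $\xi$ modulo $\fG^0$ is unique, and hence $\Gamma$-invariant.

We check that this class has no poles. The map $\theta-\ad\xi$ commutes with $\ad x$, so it preserves $\fG^0$. Also $\theta$ preserves the sheaf $\cG$, and so induces an $\mathcal O$-linear map $\cG^0\to\cG/\cG^0$. At the generic point this map is therefore $\ad\xi$. The parabolic subalgebras form a closed subset of the Grassmannian, so every fibre of $\cG^0$ is parabolic and is its own normalizer. Hence
\[
\ad:\ \cG/\cG^0\longrightarrow\mathcal Hom(\cG^0,\cG/\cG^0)
\]
is injective on every fibre. The image of $\xi$ is regular, so $\xi$ is a regular section of $\cG/\cG^0$.

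Thus $\theta\mapsto(\xi,\theta x)$ is a $\KK$-linear map $\mathrm{Der}_\C\KK\to H^0(\cT)^\Gamma$. It is injective because the coordinates of $x$ generate $\KK$. Its source has dimension $\dim X$.

\smallskip
\emph{Step 3: the estimate.} The map $\cG\to\cT$, $\xi\mapsto(\xi,[\xi,x])$, is generically surjective, and $H^1(\cG)=0$. Hence $H^1(\cT)=0$. Put $\cQ=\cG^{-1}/\cG^0$. Since $(\cG^2)^*=\cG/\cG^{-1}$, equation \eqref{eq:RR} gives
\[
\dim H^0(\cT)^\Gamma=\chi(\cG/\cG^0)+J\rk\cG^2-\chi(\cG/\cG^{-1})=J\rk\cG^2+\chi(\cQ).
\]
Since $\cQ^*=\cG^1/\cG^2$, the map $\ad x$ embeds $\cQ$ in $(\cQ^*)^\sharp$ with torsion cokernel. So $\chi(\cQ)\le J\rk\cQ-\chi(\cQ)$, again by \eqref{eq:RR}. Altogether,
\[
\dim X\le\tfrac J2\,(2\rk\cG^2+\rk\cQ)=\tfrac J2\dim[x,\fG]\le\tfrac J2\,(\dim\fin-N).
\]
This proves \eqref{eq:dim}.
\end{proof}

\subsection{Freeness}

\begin{lemma}\label{lem:koszul}
Let $A=\C[\pi_1,\pi_2,\dots]$ be a polynomial ring whose variables have positive degrees, finitely many in each degree, and let $A_+$ be the ideal they generate. Let $C^0\to C^1\to\cdots$ be a complex of graded $A$-modules, bounded below in degree, on each of which $\pi_1,\pi_2,\dots$ is a regular sequence.
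\begin{enumerate}
\item[(a)] If $H^{>0}(C)=0$, then $H^0(C)$ is free over $A$, and $H^0(C)/A_+H^0(C)=H^0(C/A_+C)$.
\item[(b)] If there are finitely many variables and $H^{>0}(C/A_+C)=0$, then $H^{>0}(C)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $C_j=C/(\pi_1,\dots,\pi_j)C$, and use the long exact sequence of
\[
0\to C_{j-1}\xrightarrow{\ \pi_j\ }C_{j-1}\to C_j\to0 .
\]
In (a), induction on $j$ shows that $H^{>0}(C_j)=0$ and that $\pi_j$ is injective on $H^0(C_{j-1})$ with cokernel $H^0(C_j)$. This gives the stated equality, degree by degree. It also shows that the variables form a regular sequence on $H^0(C)$, and a graded module that is bounded below and has this property is free. In (b), if $H^{>0}(C_j)=0$, then $\pi_j$ is surjective on $H^{>0}(C_{j-1})$. This space is bounded below in degree, so it is zero, and we conclude by descending induction.
\end{proof}

From now on $A\subset S$ is the subring generated by the $P_{i,n}$. By Proposition~\ref{prop:reg} it is a polynomial ring in these generators.

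\begin{cor}\label{cor:free}
Let $\mu$ be a dominant maximal weight, and put $\cM=\bigoplus_n\cM_{\mu-n\delta}$. Then $\cM$ is a free $A$-module, and
\[
\cM/A_+\cM=\bigoplus_n\big(L\otimes S/A_+S\big)^{\n^+}_{\mu-n\delta}.
\]
\end{cor}

\begin{proof}
Grade $C=\bigoplus_{n\in\Z}C_{\mu-n\delta}$ by $n$. Its terms are direct summands of the $A$-modules $\bigwedge^j\nh^*\otimes L\otimes S$. So Lemma~\ref{lem:koszul}(a) applies, by Proposition~\ref{prop:reg} and Theorem~\ref{thm:van}.
\end{proof}

This is an affine counterpart of Kostant's separation of variables \cite{Ko}: the quotient $\cM/A_+\cM$ is a space of covariants on the scheme of nilpotent elements of $\nh$.

\section{Structure of \texorpdfstring{$\W$}{W}}\label{sec:W}

The filtered algebra $\W$ depends only on $\fin$ and $k$. In this section we therefore take $\g$ to be untwisted and $L=L(k\Lambda_0)=V$. We use the homogeneous realization, in which $\nh=\bar\n\oplus\mathfrak u$. Here $\mathfrak u=u\,\fin[[u]]$, and $\bar{\mathfrak b}=\bar\h\oplus\bar\n$ is a Borel subalgebra of $\fin$. We put $\cM=\bigoplus_n\cM_{k\Lambda_0-n\delta}$.

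\subsection{Covariants on arcs}
Let $\tilde S$ be the ring of polynomial functions of $y=\sum_{n\geq 0} y_nu^n\in\fin[[u]]$, and let
\[
\cR=(V\otimes\tilde S)^{\fin[u]}=\bigoplus_{d,n}\cR^d_n .
\]
Here $d$ is the polynomial degree and $n$ is the \emph{energy}: the coordinates of $y_j$ have energy $j$, and the energy on $V$ is the conformal weight. Write $P_i(y(u))=\sum_{n\ge0}P_{i,n}(y)u^n$. For $n\ge1$ these polynomials restrict to those of Section~\ref{sec:reg}, while $P_{i,0}$ restricts to zero on $\nh$. The space $\cR$ is $H^0$ of the relative cochain complex
\[
\tilde C^\bullet=\big(\textstyle\bigwedge^\bullet\mathfrak u^*\otimes V\otimes\tilde S\big)^{\fin}.
\]

\begin{prop}\label{prop:res}
We have $H^{>0}(\tilde C)=0$. Restriction to $\nh$ induces an isomorphism
\[
\cR/(P_{1,0},\dots,P_{N,0})\cR\ \cong\ \cM ,
\]
which takes the part of energy $n$ to $\cM_{k\Lambda_0-n\delta}$.
\end{prop}

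\begin{proof}
We use the theorems of Kostant \cite{Ko} and Hesselink \cite{He} on the nilpotent cone and its Springer resolution, in the following form. If $U$ is a sum of finite-dimensional $\fin$-modules, then $H^j(\bar{\mathfrak b},\bar\h;U\otimes\C[\bar\n])=0$ for $j>0$, and restriction is an isomorphism
\[
\big(U\otimes\C[\fin]/(P_1,\dots,P_N)\big)^{\fin}\longrightarrow\big(U\otimes\C[\bar\n]\big)^{\bar{\mathfrak b}}.
\]
Let $C=\bigoplus_nC_{k\Lambda_0-n\delta}$ and $U^j=\bigwedge^j\mathfrak u^*\otimes V\otimes\C[\mathfrak u]$. Since $\nh$ is a semidirect product, $C$ is the total complex of a double complex whose $j$-th column computes $H^\bullet(\bar{\mathfrak b},\bar\h;U^j\otimes\C[\bar\n])$. On the other hand, $\tilde C^j=(U^j\otimes\C[\fin])^{\fin}$. So restriction is a quasi-isomorphism
\[
\tilde C/(P_{1,0},\dots,P_{N,0})\tilde C\longrightarrow C .
\]
By Theorem~\ref{thm:van}, $H^{>0}(C)=0$. The $P_i$ form a regular sequence in $\C[\fin]$ \cite{Ko}. Both assertions now follow from Lemma~\ref{lem:koszul}, applied to $\tilde C$ graded by polynomial degree.
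\end{proof}

\subsection{Symbols in \texorpdfstring{$\W$}{W}}
The vanishing above and the next proposition go back to \cite[Chapter III]{FGT}. We include the short proof in our normalization. A prime denotes $d/du$.

\begin{prop}\label{prop:grW}
There are isomorphisms $\gr^d\W_{n+d}\to\cR^d_n$, $a\mapsto\phi_a$. For $a\in F^d\W$, the element $\phi_a\in\cR^d$ is determined by
\begin{equation}\label{eq:phi}
\phi_a(s')=s^da/d!\qquad(s\in u\,\fa[u]).
\end{equation}
\end{prop}

\begin{proof}
The map $g\mapsto g'g^{-1}$ is an isomorphism $\exp\mathfrak u\to\fin[[u]]$. For $a\in\W$, put $\Phi_a(g'g^{-1})=ga$. This identifies $\W$ with the space of polynomial maps $\fin[[u]]\to V$ that are equivariant for the gauge action $g*y=\Ad(g)y+g'g^{-1}$ of $\bar G[[u]]$, where $\bar G$ is the adjoint group. Since $H^1(\tilde C)=0$, the proof of Lemma~\ref{lem:onto} shows that the top components of the $\Phi_a$ span $\cR$.

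Next, $\fin[[u]]=\fa[[u]]+[\fin[[u]],E]$. As in Lemma~\ref{lem:heis}, an element of $\cR$ is therefore determined by its restriction to $\fa[u]$. For $s\in u\,\fa[u]$ we have $\Phi_a(s')=\exp(s)a$. So $a\in F^d\W$ if and only if $\Phi_a$ has degree at most $d$, and its component $\phi_a$ of degree $d$ then satisfies \eqref{eq:phi}. Passing from $s$ to $s'$ lowers the energy of each of the $d$ variables by one, which accounts for the shift.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:omega}]
By Proposition~\ref{prop:grW}, the element $P_{i,0}\vac\in\cR^{d_i}_0$ equals $\phi_a$ for some $a\in\W_{d_i}$. Since $\Phi_a(y)=\exp(y_{(1)})a$ for $y\in\fin$, the vector $a$ satisfies \eqref{eq:omega}. If $\sigma$ is any automorphism of finite order with $P_i\circ\sigma=e^{2\pi i\epsilon_i}P_i$, then $e^{2\pi i\epsilon_i}\sigma a$ also satisfies \eqref{eq:omega}. Averaging over the powers of $e^{2\pi i\epsilon_i}\sigma$ gives $\omega^i$.
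\end{proof}

\subsection{The translation operator}
The vector fields $L_j=-u^{j+1}d/du$, for $j=-1,0,1$, act on $V$ by the Sugawara operators. They act on $\tilde S$ by the derivations $L_jy_n=(n+1)y_{n-j}$, where $y_{-1}=0$; that is, $y(u)\,du$ transforms as a one-form. These actions normalize $\fin[u]$, so $\mathfrak{sl}_2$ acts on $\cR$. The operator $L_0$ is $n+d$ on $\cR^d_n$, and $\partial=L_{-1}$ satisfies
\begin{equation}\label{eq:transl}
(e^{z\partial}\phi)(y)=e^{zT}\phi\big(y(z+u)\big)\qquad(y\in\fin[u]).
\end{equation}
Since $P_i(y)$ transforms as a $d_i$-differential, $\mathfrak{sl}_2$ preserves the span of its coefficients. It therefore acts on
\begin{equation}\label{eq:H}
\cH=\cR\big/(P_{i,n}:\ 1\le i\le N,\ n\ge0)\,\cR\ \cong\ \cM/A_+\cM ,
\end{equation}
where the isomorphism comes from Proposition~\ref{prop:res}.

\begin{lemma}\label{lem:inj}
For $d\ge1$, the operator $\partial$ is injective on $\cH^d$.
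\end{lemma}

\begin{proof}
The eigenvalues of $L_0$ on $\cH^d$ are positive integers. Suppose that $\phi\ne0$, $\partial\phi=0$ and $L_0\phi=\nu\phi$. Then $\partial L_1^j\phi=-j(2\nu-j+1)L_1^{j-1}\phi$, so $L_1^\nu\phi\ne0$. This vector has eigenvalue $0$, a contradiction.
\end{proof}

\section{Twisted modes and the Brylinski filtration}\label{sec:modes}

\subsection{}
We return to an arbitrary $\g$ in the principal realization. For $x\in\s^+$, the expression $x(z+u)/(z+u)$ is always expanded in nonnegative integral powers of $u$.

\begin{lemma}\label{lem:mode}
Let $a\in F^d\W$ and $v\in F^jL$. Then $a_nv\in F^{d+j}L$ for all $n$. If $s\in\s^+$ and $x=[D,s]$, then
\begin{equation}\label{eq:mode}
\frac{s^{d+j}}{(d+j)!}\,Y_L(a,z)\,v=Y_L\left(\phi_a\Big(\frac{x(z+u)}{z+u}\Big),z\right)\frac{s^j}{j!}\,v .
\end{equation}
\end{lemma}

\begin{proof}
For $y\in\fin_p$ and $b\in V$, the commutator formula for twisted modules reads
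\[
[yu^p,Y_L(b,z)]=\sum_{i\ge0}\binom pi z^{p-i}\,Y_L(y_{(i)}b,z).
\]
In other words, $[s,Y_L(b,z)]=Y_L(s(z+u)b,z)$, where $s(z+u)$ acts on $V$ as an element of $\fa[[u]]$ with coefficients in $\C[z^{\pm1/m}]$. Its constant term $s(z)$ commutes with the other terms and kills $a$. Hence
\[
\exp(s)\,Y_L(a,z)\,v=Y_L\big(\exp(s(z+u)-s(z))\,a,\ z\big)\exp(s)\,v .
\]
The right hand side has degree at most $d+j$ in $s$. Its component of that degree is given by \eqref{eq:phi}, since $s'(z+u)=x(z+u)/(z+u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}(b)]
Since $\omega^i$ has conformal weight $d_i$, it lies in $F^{d_i}\W$, and \eqref{eq:omega} gives $\phi_{\omega^i}(y)=P_i(y_0)\vac$. So for $a=\omega^i$, the field on the right of \eqref{eq:mode} is the scalar $z^{-d_i}P_i(x(z))$. Let $v$ be a weight vector. Taking the coefficient of $z^{n-d_i}$ and using Lemma~\ref{lem:heis}, we obtain
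\begin{equation}\label{eq:mult}
\sy(\omega^i_{-n}v)=P_{i,n}\sy(v)\qquad\big((i,n)\in I\big).
\end{equation}
By Lemma~\ref{lem:heis} and Proposition~\ref{prop:nondom}, taking symbols identifies $\gr Z^\mu$ with
\[
x^{\mu^+-\mu}\bigoplus_n\cM_{\mu^+-n\delta}.
\]
By \eqref{eq:mult}, $\omega^i_{-n}$ acts on this space as multiplication by $P_{i,n}$. It is a free $A$-module by Corollary~\ref{cor:free}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. It also characterizes the generating systems of $Z^\mu$. They are the sets of weight vectors whose symbols, divided by $x^{\mu^+-\mu}$, give a basis of the space of covariants in Corollary~\ref{cor:free} for the weight $\mu^+$.

\subsection{}\label{sec:pfvac}
The proof of Lemma~\ref{lem:mode} applies equally to $V$ as a module over itself, with $s\in u\,\fa[u]$. For $a\in F^d\W$ and $b\in F^j\W$, it shows that $Y(a,z)b$ has coefficients in $F^{d+j}\W$, and that
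\begin{equation}\label{eq:modeV}
\phi_{Y(a,z)b}(y)=Y\big(\phi_a(y(z+u)),z\big)\,\phi_b(y)\qquad(y\in\fa[u]).
\end{equation}
Taking $b=\vac$ and using \eqref{eq:transl}, we get $TF^d\W\subset F^d\W$ and $\phi_{Ta}=\partial\phi_a$. Taking $a=\omega^i$, we see that $\omega^i_{(-n-1)}$ acts on $\gr\W=\cR$ as multiplication by $P_{i,n}$ for $n\ge0$. Thus the quotient \eqref{eq:quot} is well defined and equals $\cH^d/\partial\cH^d$.

\begin{proof}[Proof of Theorem~\ref{thm:vac}]
Identify $L$ with $V$, and first let $v=\vac$. Put $\eta=\bar\rho^\vee/h$, where $\bar\rho^\vee$ is the half-sum of the positive coroots of $\fin$. An element $x(u)\in\n^+$ of the homogeneous realization corresponds to $\Ad(u^\eta)x(u)$ in the principal one. Accordingly \cite{Li}, the twisted fields are
\[
Y_L(b,z)=Y(\Delta(z)b,z),\qquad\Delta(z)=z^{-\eta_{(0)}}\exp\Big(\sum_{j\ge1}\frac{(-z)^{-j}}{j}\,\eta_{(j)}\Big).
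\]
In particular $Y_L(b,z)\vac=e^{zT}\Delta(z)b$. The operator $\Delta(z)$ is the action of $(z+u)^{-\eta}\in\bar G[[u]]$, and $\phi_a$ is $\bar G[[u]]$-equivariant. So $\Delta(z)$ converts the argument of $\phi_a$ in \eqref{eq:mode} to the homogeneous realization. With $x$ written in that realization, \eqref{eq:mode} becomes
\begin{equation}\label{eq:vacsym}
\frac{s^d}{d!}\,Y_L(a,z)\vac=e^{zT}\phi_a\Big(\frac{x(z+u)}{z+u}\Big).
\end{equation}

Let $a\in F^d\W_{\nu+d}$, so that $\phi_a\in\cR^d_\nu$. Multiplication by $(z+u)^{-1}$ commutes with $\bar G[[u]]$, and so
\[
\phi_a\Big(\frac{y(u)}{z+u}\Big)=\sum_{j=0}^{\nu}z^{-d-j}\phi_j(y),\qquad\phi_j\in\cR^d_{\nu-j},\quad\phi_0=\phi_a .
\]
By \eqref{eq:transl}, the right hand side of \eqref{eq:vacsym} is $\sum_jz^{-d-j}(e^{z\partial}\phi_j)(x)$. Take the coefficient of $z^{n-\nu-d}$, where $n\ge\nu$. By Lemma~\ref{lem:heis}, the class of $a_{-n}\vac$ in $\gr^dZ^\Lambda_n\subset\cM$ is the restriction to $\nh$ of
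\[
\Theta_n(a)=\sum_{j=0}^\nu\frac{\partial^{\,n-\nu+j}\phi_j}{(n-\nu+j)!}\ \in\ \cR^d_n .
\]
The subspaces $\partial^{\,n-\nu}\cR^d_\nu$, for $0\le\nu\le n$, form an increasing filtration of $\cR^d_n$, and
\begin{equation}\label{eq:tri}
\Theta_n(a)\equiv\frac{\partial^{\,n-\nu}\phi_a}{(n-\nu)!}\quad\bmod\ \partial^{\,n-\nu+1}\cR^d_{\nu-1}.
\end{equation}
By Proposition~\ref{prop:grW}, the $\Theta_n(a)$ therefore span $\cR^d_n$. By Proposition~\ref{prop:res}, the classes of the $a_{-n}\vac$ span $\gr^dZ^\Lambda_n$. Part (a) follows by induction on $d$.

Now let $d\ge1$. By Lemma~\ref{lem:inj}, $\partial^{\,n-\nu}$ identifies $\cH^d_\nu/\partial\cH^d_{\nu-1}$ with the $\nu$-th quotient of the corresponding filtration of $\cH^d_n$. So by \eqref{eq:tri}, the $\Theta_n(a)$ with $a\in\mathcal A_d$ and $\Delta_a-d\le n$ give a basis of $\cH^d_n$. Also $\cH^0=\C\vac$, since $V$ is irreducible. By \eqref{eq:H}, the vectors listed in (b) have the stated degrees, and their symbols give a basis of $\cM/A_+\cM$. This proves (b).

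Finally, let $v$ be any extremal vector. By Proposition~\ref{prop:nondom}, we may scale it so that $\sy(v)=x^{\Lambda-\mu}\vac$. By Lemmas~\ref{lem:mode} and \ref{lem:heis}, the class of $a_{-n}v$ in $\gr^{c+d}Z^\mu$ is $x^{\Lambda-\mu}$ times the class of $a_{-n}\vac$ in $\gr^dZ^\Lambda$. Multiplication by $x^{\Lambda-\mu}$ is an $A$-linear isomorphism $\gr Z^\Lambda\to\gr Z^\mu$, so both parts hold for $v$.
\end{proof}

\begin{remark}\label{rem:gsv}
By Proposition~\ref{prop:grW}, the map $\W\to\C[\fin]^{\fin}$ that sends $a\in\W_d$ to $\phi_a\in\cR^d_0$ is surjective. By \eqref{eq:modeV}, it takes $a_{(-1)}b$ to the product of the images of $a$ and $b$, and it kills $a_{(-n)}b$ for $n\ge2$. So for $\fin$ simply-laced and $k=1$, any free generators of $\W$ of weights $d_1,\dots,d_N$ satisfy \eqref{eq:omega} for some choice of the $P_i$. The vectors $\omega^i$ of \cite{GSV2} are thus among those allowed here.
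\end{remark}

\subsection{}
It remains to treat level one.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
(a) In these types the maximal weights are the Weyl conjugates of $\Lambda$, and
\[
\sum_n\dim L_{\Lambda-n\delta}\,q^n=\prod_{n\ge1}(1-q^n)^{-\mult(n\delta)}
\]
by \cite[Lemma 12.6 and Proposition 12.13]{Kac}. By \eqref{eq:eps}, the right hand side of \eqref{eq:count} equals $1$ at $t=1$. So a generating system consists of one vector of $Z^\mu_0$. Its degree is given by Theorem~\ref{thm:free}(a).

(b) Let $\psi$ be the fermion of $\fa$-weight zero. Up to a scalar, $\Psi=y^1_{(-1)}\cdots y^\ell_{(-1)}\psi$, where $y^1,\dots,y^\ell\in\fa$ correspond to the positive short roots. So for $s\in u\,\fa[u]$ we have $s^\ell\Psi/\ell!=Q(s'(0))\psi$ and $s^{\ell+1}\Psi=0$, where $Q$ is proportional to the product of these roots. Since $E$ is regular, $Q(E)\ne0$. The automorphism $\sigma$ preserves $Q$ up to sign, and $Q(\sigma E)=-Q(E)$ because $h=2\ell$. Hence $Q\circ\sigma=-Q$, and for $x\in\s^+$ we can write
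\[
Q(x(z))=Q_{1/2}(x)\,z^{1/2}+Q_{3/2}(x)\,z^{3/2}+\cdots,\qquad Q_{1/2}\ne0 .
\]
Viewed as an element of $SO_{2\ell+1}$, $\sigma$ fixes $\Psi$, and so it changes the sign of $\psi$. The modes $\psi_p$ are therefore indexed by $p\in\kappa+\frac12+\Z$.

For $b\in F^dM$, consider the leading term $[D,s]\mapsto s^db/d!$, an element of $\C[\s^+]\otimes M$. The proof of Lemma~\ref{lem:mode} shows that $\Psi_{-n}$ maps $F^dM$ to $F^{d+\ell}M$, and acts on leading terms by
\[
\gamma_n=Q_{1/2}\,\psi_{1/2-n}+Q_{3/2}\,\psi_{3/2-n}+\cdots .
\]
By Proposition~\ref{prop:nondom}, the leading term of $v$ is a nonzero polynomial times the highest weight vector $v_0$ of its summand.

The vector $v_0$ has the lowest twisted energy in $M$. When $\kappa=\frac12$, this holds because the invertible operator $\psi_0$ exchanges the two summands and preserves the energy. So $\psi_pv_0=0$ for $p>0$. By the Clifford relations, and the independence of $v_0$ and $\psi_0v_0$ when $\kappa=\frac12$, the vectors
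\[
\psi_{1/2-n_1}\cdots\psi_{1/2-n_j}v_0\qquad(n_1>\dots>n_j>0,\quad n_i\in\kappa+\Z)
\]
are linearly independent. Multiplied by $Q_{1/2}^j$, they are the components of highest energy in $M$ of the elements $\gamma_{n_1}\cdots\gamma_{n_j}v_0$. These elements are therefore linearly independent over $\C[\s^+]$.

In particular, $\Psi_{-n_1}\cdots\Psi_{-n_j}v$ has degree $j\ell+\deg v$. The ring $A$ embeds in $\C[\s^+]$, by the density in the proof of Lemma~\ref{lem:heis}. So by \eqref{eq:mult}, the vectors \eqref{eq:basis} built on the $\Psi_{-n_1}\cdots\Psi_{-n_j}v$ have linearly independent leading terms. They thus form a basis of their span that is compatible with the filtration. They lie in the $\fin_0$-weight space of $M$ that contains $v$. Counted by energy relative to $v$, their generating function is
\[
\prod_{n\ge1}(1-q^n)^{-\ell}\prod_{0<n\in\kappa+\Z}(1+q^n).
\]
By the boson-fermion correspondence for $2\ell$ of the fermions, this is the character of that weight space, so the vectors span it. The weight space consists of one string in each summand of $M$, and for $\kappa=\frac12$ the modes of $\Psi$ exchange the summands.

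Finally, the $\fin_0$-weights of $M$ are indexed by $\Z^\ell$ if $\kappa=\frac12$, and by $(\frac12+\Z)^\ell$ if $\kappa=0$. The Weyl group acts by signed permutations and by translations by integer vectors with even sum. Each orbit contains the restriction of the highest weight of a summand. So every $\fin_0$-weight space of $M$ contains an extremal vector, and every string arises as stated.
\end{proof}

\end{document}
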